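\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmu}{\mathrm{u}}
\newcommand{\Wloc}{W^{\rms}_{\mathrm{loc}}}
\let\epsilon=\varepsilon

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Blown-up Nonautonomous Vector Fields:\\ A Short Proof of the Stable Manifold Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Blowing up a degenerate equilibrium of a planar, asymptotically autonomous differential equation leads to an equation with unbounded delay. Arcidiacono and Kuehn established a stable manifold theorem for this equation by working in an infinite-dimensional phase space. We give a short, self-contained proof of their theorem. The delay term is bounded by a superlinear power of the present state, however long and large the history is. One contraction on bounded planar curves then produces the manifold, and its tangency and decay rates follow from scalar inequalities. No theory of functional differential equations is needed, and all degrees of desingularization are treated at once.
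\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper concerns planar equations
\begin{equation}\label{eq:original}
\frac{\rmd}{\rmd\tau}\begin{pmatrix}x\\y\end{pmatrix}=F(x,y)+G(x,y)\,h(\tau)
\end{equation}
in which $h$ decays exponentially and the origin is a non-hyperbolic equilibrium.

For autonomous vector fields, such equilibria are studied by blow-up: a singular change of coordinates, followed by a change of time, replaces the equilibrium by simpler ones~\cite{Dum77}. In~\eqref{eq:original} the change of time also enters the argument of $h$. Arcidiacono and Kuehn~\cite{AK} observed that the result is a delay equation whose right-hand side involves the whole past of the solution. Their main result~\cite[Theorem~3.1]{AK} is a stable manifold theorem for this equation. In related work, Wieczorek, Xie and Jones~\cite{WXJ} obtain invariant manifolds of asymptotically autonomous systems by compactifying time, and Kristiansen~\cite{Kri} handles exponentially flat terms in a blow-up by adjoining them as variables. We know of no proof of the theorem of~\cite{AK} other than the original one.

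That proof takes place in a space of histories. It extends the right-hand side to histories with zeros, shows that the extension is continuously differentiable, and estimates the derivative. It then invokes the phase-space variation-of-constants formula of~\cite{HMNM} and a description of bounded solutions from~\cite{MM}, and applies the contraction principle to exponentially weighted curves of histories. Tangency is obtained from the implicit function theorem, following~\cite{MN}.

Our proof stays in the plane. It rests on the observation that the delay term is $O(|u(t)|^{1+\gamma})$ for some $\gamma>0$, where $u(t)$ is the \emph{present} value of the blown-up radial variable. The term can therefore be treated like the nonlinearity of an ordinary differential equation. We construct the bounded solutions by a contraction in the supremum norm and find that each of them stays in a cone around the stable direction. Tangency and exponential decay are then one-dimensional estimates.

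Two ingredients are borrowed. The logarithmic lower bound~\eqref{eq:log} for the elapsed time, and its combination with the condition $M<\eta$ below, come from the proof of~\cite[Proposition~5.2]{AK}. Constructing bounded solutions first and proving their decay afterwards is the classical form of Perron's method~\cite{Perron,Coppel}. We prove everything that we use.

The paper is organized as follows. Section~\ref{sec:background} recalls the origin of the delay and Perron's formula. Section~\ref{sec:setting} states the assumptions and the theorem. Section~\ref{sec:preliminaries} contains the estimate for the delay term. Section~\ref{sec:proof} proves the theorem and then examines how its Lipschitz constant depends on the initial time. We conclude in Section~\ref{sec:outlook}.

\section{Background}
\label{sec:background}

\subsection{Blowup and Time Reparametrization}

Substitute $(x,y)=(u,uv)$ in~\eqref{eq:original}. Introduce a new time $t$ by $\rmd\tau/\rmd t=|u|^{-\kappa}$, with $\tau=0$ at $t=0$, where $\kappa\geq1$ is the degree of desingularization. Then $z=(u,v)$ satisfies
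\begin{equation}\label{eq:delay}
z'(t)=f(z(t))+g(z(t))\,h\Big(\int_0^t|u(s)|^{-\kappa}\,\rmd s\Big),
\end{equation}
where $f$ and $g$ are the transforms of $F$ and $G$ divided by $|u|^\kappa$. The integral is the original time $\tau$.

\subsection{Bounded Solutions near a Saddle}

Let $a,b>0$ and let $R=(R^{\rms},R^{\rmu})$ be bounded and continuous on $[0,\infty)$. For each $u_0\in\R$, the system
\[
u'=-au+R^{\rms}(t),\qquad p'=bp+R^{\rmu}(t)
\]
has exactly one bounded solution with $u(0)=u_0$, namely
\begin{equation}\label{eq:perron}
u(t)=\rme^{-at}u_0+\int_0^t\rme^{-a(t-s)}R^{\rms}(s)\,\rmd s,\qquad
p(t)=-\int_t^\infty\rme^{b(t-s)}R^{\rmu}(s)\,\rmd s .
\end{equation}
Indeed, any other solution with $u(0)=u_0$ differs from this one by a multiple of $(0,\rme^{bt})$. Writing $|\cdot|$ for the maximum of the absolute values of the two components, we read off
\begin{equation}\label{eq:linear}
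\sup_{t\geq0}|(u(t),p(t))|\leq|u_0|+\frac{1}{\min\{a,b\}}\,\sup_{t\geq0}|R(t)| .
\end{equation}

\section{Setting and Main Result}
\label{sec:setting}

We work under the assumptions of~\cite[Section~3]{AK}. The maps $f,g\colon\R^2\to\R^2$ are $C^1$, and only their values near the origin will matter. We have $f(0)=0$, and $A=\rmD f(0)$ is hyperbolic with unstable eigenspace $\{u=0\}$. The function $h$ is $C^1$ and satisfies
\begin{equation}\label{eq:h}
|h(\tau)|\leq H\rme^{-\eta\tau},\qquad|h'(\tau)|\leq H\rme^{-\eta\tau}\qquad(\tau\geq0)
\end{equation}
with $H,\eta>0$. We set $h(\infty)=0$. Finally, $\lambda>0$ and $M\in(0,\eta)$ are fixed.

The assumption on $A$ means that
\[
A=\begin{pmatrix}-a&0\\c&b\end{pmatrix},\qquad a,b>0 .
\]
In the coordinates $u$ and $p=v+\frac{c}{a+b}u$, the matrix becomes $\operatorname{diag}(-a,b)$. We write $|z|=\max\{|u|,|p|\}$ and keep $\|z\|$ for the Euclidean norm of $(u,v)$.

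A history is a continuous map $\phi=(\phi_1,\phi_2)\colon(-\infty,0]\to\R^2$ for which
\[
\|\phi\|_\B=\sup_{\theta\leq0}\rme^{\lambda\theta}\|\phi(\theta)\|
\]
is finite. The phase space of~\cite{AK} is the set $\B$ of $M$-Lipschitz histories. We use the larger set $\B_1$ of histories whose \emph{first component} is $M$-Lipschitz; see Remark~(1) below. Put $\omega(\theta)=(0,\rme^{b\theta})$, so that $\|\omega\|_\B=1$, and define
\[
\Pi^{\rmu}\phi=p(\phi(0))\,\omega,\qquad\Pi^{\rms}\phi=\phi-\Pi^{\rmu}\phi .
\]
These projections split $\B_1$ into
\[
E^{\rmu}=\R\,\omega\qquad\text{and}\qquad E^{\rms}=\{\psi\in\B_1:\ p(\psi(0))=0\}.
\]
Note that $\phi$ and $\Pi^{\rms}\phi$ have the same first component. Let $B_r=\{\psi\in E^{\rms}:\|\psi\|_\B<r\}$.

A solution with initial data $(\phi,\sigma)$ is a function $z$ that satisfies~\eqref{eq:delay} for $t\geq\sigma$ and whose segments $z_t=z(t+\cdot)$ lie in $\B_1$, with $z_\sigma=\phi$. We denote these segments by $\mu_t(\phi,\sigma)$. If $u$ has a zero in $[0,t]$, the integral in~\eqref{eq:delay} diverges and the delay term is $0$. This is the continuous extension of the right-hand side used in~\cite{AK}.

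\begin{theorem}[Stable Manifold]\label{thm:main}
For every $\sigma_0>0$ there are $r,\delta>0$ and a map $w\colon B_r\times[\sigma_0,\infty)\to E^{\rmu}$ such that
\[
\Wloc=\big\{(\phi,\sigma)\in\B_1\times[\sigma_0,\infty):\ \|\Pi^{\rms}\phi\|_\B<r,\ \ \|\mu_t(\phi,\sigma)\|_\B<\delta\text{ for all }t\geq\sigma\big\}
\]
is the graph $\{(\psi+w(\psi,\sigma),\sigma):\psi\in B_r,\ \sigma\geq\sigma_0\}$. Moreover:
\begin{enumerate}[(i)]
\item The map $w$ is continuous, and it is Lipschitz in its first argument:
\[
\|w(\psi,\sigma)-w(\tilde\psi,\sigma)\|_\B\leq2\max_{[-\sigma,0]}|\psi_1-\tilde\psi_1|\leq2\rme^{\lambda\sigma}\|\psi-\tilde\psi\|_\B .
\]
\item We have $w(0,\sigma)=0$ and $\|w(\psi,\sigma)\|_\B=o(\|\psi\|_\B)$ as $\psi\to0$, uniformly in $\sigma$. Thus $w(\cdot,\sigma)$ has derivative zero at $0$, and $\Wloc$ is tangent to $E^{\rms}$.
\item For each $0<\beta<\min\{a,\lambda\}$ there is $N$ such that
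\[
\|\mu_t(\phi,\sigma)\|_\B\leq N\rme^{-\beta(t-\sigma)}\|\phi\|_\B\qquad\text{for all }(\phi,\sigma)\in\Wloc,\ t\geq\sigma .
\]
\item Let $(\phi,\sigma)\in\Wloc$ and $t\geq\sigma$. If $\Pi^{\rms}\mu_t(\phi,\sigma)\in B_r$, then $(\mu_t(\phi,\sigma),t)\in\Wloc$. If $\phi\in\B$, then $\mu_t(\phi,\sigma)\in\B$.
\end{enumerate}
\end{theorem}

\emph{Remarks:}
\begin{enumerate}[(1)]
\item The set $\B$ is not a vector space, and $\Pi^{\rms}$ does not map it into itself. This is our reason for passing to $\B_1$. The manifold of~\cite{AK} is $\Wloc\cap(\B\times\R)$, the part of the graph lying in $\B$, and it inherits (i)--(iv).
\item In~\cite{AK}, (iii) is stated for $\beta<\alpha$, where $\alpha$ is a decay rate on $E^{\rms}$ of the solution operators $V(t)$ of $z'=Az$. For $\psi\in E^{\rms}$ we have $\|V(t)\psi\|_\B\geq\max\{\rme^{-at}\|\psi(0)\|,\rme^{-\lambda t}\|\psi\|_\B\}$. Hence $\alpha\leq\min\{a,\lambda\}$, and (iii) covers that range, with $r$ and $\delta$ independent of $\beta$.
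\item The factor $\rme^{\lambda\sigma}$ in (i) cannot be replaced by a constant; see Section~\ref{sec:constant}.
\end{enumerate}

\section{Preliminaries}
\label{sec:preliminaries}

Fix $\sigma_0>0$, and fix $\gamma>0$ with $(1+\gamma)M<\eta$. The letter $C$ denotes constants that depend only on $\sigma_0$, $\gamma$ and the data of Section~\ref{sec:setting}. For an $M$-Lipschitz function $u$ and a compact interval $I$ of positive length, put
\[
T_I(u)=\int_I|u(s)|^{-\kappa}\,\rmd s\in(0,\infty].
\]
This quantity is continuous in the endpoints of $I$. That is clear if $u$ has no zero in $I$. Otherwise $T_I(u)=\infty$, and continuity follows from Fatou's lemma.

The next lemma requires smallness at a single point, and its constant does not depend on the length of $I$.

\begin{lemma}\label{lem:memory}
Let $I$ have length at least $\sigma_0$, and let $u,\tilde u\colon I\to\R$ be $M$-Lipschitz. Suppose that $|u(t)|,|\tilde u(t)|\leq\rho\leq\frac12$ for some $t\in I$. Then
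\[
|h(T_I(u))|\leq C\rho^{1+\gamma},\qquad
|h(T_I(u))-h(T_I(\tilde u))|\leq C\rho^{\gamma}\max_I|u-\tilde u| .
\]
\end{lemma}

\begin{proof}
We may assume $\rho>0$. Replace $u$ and $\tilde u$ by $\max\{|u|,1/n\}$ and $\max\{|\tilde u|,1/n\}$, where $1/n\leq\rho$. This preserves the hypotheses and does not increase the distance, and the integrals converge monotonically as $n\to\infty$. It is therefore enough to consider the convex set of positive $M$-Lipschitz functions with $u(t)\leq\rho$.

For $u$ in this set, write $T=T_I(u)$ and $m=\min_Iu\leq\rho$. Let $\ell=\frac12\min\{\sigma_0,1/M\}$. The interval $I$ extends a distance $\ell$ to at least one side of a minimum point of $u$. At distance $s\leq\ell$ from that point, $u\leq m+Ms\leq1$. Since $\kappa\geq1$,
\begin{equation}\label{eq:log}
T\geq\int_0^\ell\frac{\rmd s}{m+Ms}\geq\frac1M\ln\frac{M\ell}{m}.
\end{equation}
By~\eqref{eq:h} and the choice of $\gamma$,
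\begin{equation}\label{eq:power}
|h(T)|+T|h'(T)|\leq H(1+T)\rme^{-\eta T}\leq C\rme^{-(1+\gamma)MT}\leq Cm^{1+\gamma}.
\end{equation}
This gives the first estimate. The derivative of $h\circ T_I$ at $u$ in a direction $\chi$ has absolute value
\[
\kappa\,\Big|h'(T)\int_Iu^{-\kappa-1}\chi\,\rmd s\Big|\leq\kappa\,\frac{T|h'(T)|}{m}\max_I|\chi|\leq C\rho^\gamma\max_I|\chi| .
\]
Integrating along the line segment from $u$ to $\tilde u$ gives the second estimate.
\end{proof}

\section{Proof}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{The remainder.} We shift time so that the initial time $\sigma\geq\sigma_0$ becomes $0$. Let $\rho\in(0,\frac12]$, to be fixed shortly. For $\psi\in E^{\rms}$, let $X_\psi$ be the set of continuous curves $z=(u,v)\colon[0,\infty)\to\R^2$ such that
\[
|z|\leq\rho,\qquad u(0)=\psi_1(0),\qquad u\text{ is $M$-Lipschitz}.
\]
For $z\in X_\psi$, extend $u$ to negative times by $\psi_1$. The extension is $M$-Lipschitz, so we obtain a continuous function
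\[
R[z](t)=f(z(t))-Az(t)+g(z(t))\,h\big(T_{[-\sigma,t]}(u)\big),\qquad t\geq0 .
\]
For any history $\phi$ with $\Pi^{\rms}\phi=\psi$, the initial value problem for~\eqref{eq:delay} now reads $z'=Az+R[z]$, $z(0)=\phi(0)$.

Put $\epsilon(s)=\max_{|\zeta|\leq s}|\rmD f(\zeta)-A|+Cs^\gamma$, using the operator norm of $|\cdot|$. This function is continuous and increasing, and $\epsilon(0)=0$. Apply Lemma~\ref{lem:memory} on $[-\sigma,t]$ at the right endpoint, and use that $g$ is bounded and Lipschitz on $\{|\zeta|\leq\frac12\}$. For a suitable $C$ and all $z\in X_\psi$, $\tilde z\in X_{\tilde\psi}$, we get
\begin{align}
|R[z](t)|&\leq\epsilon(|z(t)|)\,|z(t)|,\label{eq:pointwise}\\
|R[z](t)-R[\tilde z](t)|&\leq\epsilon(\rho)\max\Big\{d,\ \max_{[0,t]}|z-\tilde z|\Big\},\label{eq:lipschitz}
\end{align}
where $d=\max_{[-\sigma,0]}|\psi_1-\tilde\psi_1|$. Now fix $\rho$, independently of $\sigma$, so small that
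\begin{equation}\label{eq:rho}
\epsilon(\rho)\leq\tfrac14\min\{a,b\}\qquad\text{and}\qquad\|A\zeta+\xi\|\leq M\ \text{ for }|\zeta|\leq\rho,\ |\xi|\leq\epsilon(\rho)\rho .
\end{equation}

\medskip
\emph{The contraction.} Let $\psi\in B_r$ with $r<\rho/2$. Then $X_\psi$ is nonempty and complete in the supremum norm. For $z\in X_\psi$, let $\F z$ be the bounded solution~\eqref{eq:perron} with forcing $R[z]$ and $u_0=\psi_1(0)$. By~\eqref{eq:linear} and~\eqref{eq:pointwise}, $|\F z|\leq\rho/2+\rho/4$. Since $(\F z)'=A\F z+R[z]$, the curve $\F z$ is $M$-Lipschitz by~\eqref{eq:rho}. Thus $\F$ maps $X_\psi$ into itself. By~\eqref{eq:linear} and~\eqref{eq:lipschitz} with $d=0$, it contracts distances by the factor $\frac14$.

The fixed point $z=z_{\psi,\sigma}$ is the only solution of $z'=Az+R[z]$ in $X_\psi$. Writing $(u,p)$ for its coordinates, we define
\[
w(\psi,\sigma)=p(0)\,\omega .
\]
Apply~\eqref{eq:linear} to $z$ on $[t,\infty)$. By~\eqref{eq:pointwise}, $\sup_{s\geq t}|z(s)|\leq|u(t)|+\frac14\sup_{s\geq t}|z(s)|$. This yields the cone estimate
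\begin{equation}\label{eq:cone}
\sup_{s\geq t}|z(s)|\leq2|u(t)|\qquad(t\geq0).
\end{equation}

\medskip
\emph{The graph.} Choose $\delta$ so that $\|\zeta\|<\delta$ implies $|\zeta|\leq\rho$. If $(\phi,\sigma)\in\Wloc$ and $\psi=\Pi^{\rms}\phi$, then the solution lies in $X_\psi$. It therefore equals $z_{\psi,\sigma}$, and $\Pi^{\rmu}\phi=w(\psi,\sigma)$.

Conversely, let $\psi\in B_r$, $z=z_{\psi,\sigma}$ and $\phi=\psi+w(\psi,\sigma)$. Then $\phi(0)=z(0)$, so $z$ continues $\phi$ to a solution. By~\eqref{eq:cone}, $|z(t)|\leq2r<\rho$ for $t\geq0$, and $\|\phi\|_\B\leq3r$. There is no other solution with these data, by~\eqref{eq:lipschitz} and Gronwall's inequality. The segments of $z$ satisfy
\begin{equation}\label{eq:segment}
\|z_t\|_\B=\max\Big\{\rme^{-\lambda t}\|\phi\|_\B,\ \max_{0\leq s\leq t}\rme^{-\lambda(t-s)}\|z(s)\|\Big\},
\end{equation}
which is at most $Cr$. We fix $r$ with $Cr<\delta$. Then $(\phi,\sigma)\in\Wloc$, and $\Wloc$ is the graph of $w$.

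\medskip
\emph{Property (i).} Let $z=z_{\psi,\sigma}$, $\tilde z=z_{\tilde\psi,\tilde\sigma}$ and $D=\sup_{t\geq0}|z(t)-\tilde z(t)|$. Put $\tau(s)=T_{[-s,0]}(\tilde\psi_1)$. Replacing $\tilde\sigma$ by $\sigma$ in $R[\tilde z]$ changes the argument of $h$ from $\tau(\tilde\sigma)+S$ to $\tau(\sigma)+S$, where $S\in[0,\infty]$ depends on $t$. By the bound on $h'$, this changes $R[\tilde z]$ by at most $C\Delta$, where
\[
\Delta=\big|\rme^{-\eta\tau(\sigma)}-\rme^{-\eta\tau(\tilde\sigma)}\big| .
\]
Applying~\eqref{eq:linear} to $z-\tilde z$ and using~\eqref{eq:lipschitz}, we find $D\leq d+\frac14(d+D)+C\Delta$. Hence
\[
\|w(\psi,\sigma)-w(\tilde\psi,\tilde\sigma)\|_\B\leq D\leq2d+C\Delta .
\]
Here $d\leq\rme^{\lambda\sigma}\|\psi-\tilde\psi\|_\B$. Also $\Delta=0$ for $\sigma=\tilde\sigma$, and $\Delta\to0$ as $\sigma\to\tilde\sigma$. This proves (i).

\medskip
\emph{Property (ii).} By~\eqref{eq:perron}, \eqref{eq:pointwise} and~\eqref{eq:cone}, and since $|u(0)|\leq\|\psi\|_\B$,
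\[
\|w(\psi,\sigma)\|_\B=|p(0)|\leq\tfrac2b\,\epsilon(2\|\psi\|_\B)\,\|\psi\|_\B .
\]

\medskip
\emph{Property (iii).} By~\eqref{eq:pointwise} and~\eqref{eq:cone}, $|u'+au|\leq2\epsilon(|z|)\,|u|$. Gronwall's inequality for $\rme^{at}u(t)$ gives
\[
|z(t)|\leq2|u(t)|\leq2|u(0)|\exp\Big(-at+2\int_0^t\epsilon(|z(s)|)\,\rmd s\Big).
\]
As $\epsilon(\rho)\leq a/4$, we first obtain $|z(t)|\leq\rho\,\rme^{-at/2}$. The integral is then at most $\int_0^t\epsilon(\rho\,\rme^{-as/2})\,\rmd s$, which is $o(t)$ as $t\to\infty$ and does not depend on $(\psi,\sigma)$. So for each $\beta<a$ there is $N\geq1$ with
\[
\|z(t)\|\leq N\rme^{-\beta t}|u(0)|\leq N\rme^{-\beta t}\|\phi\|_\B\qquad(t\geq0).
\]
If also $\beta<\lambda$, inserting this into~\eqref{eq:segment} proves (iii).

\medskip
\emph{Property (iv).} In the unshifted time, the solution with data $(\mu_t(\phi,\sigma),t)$ is the tail of the solution with data $(\phi,\sigma)$. Its segments therefore have norm less than $\delta$, which gives the first assertion. The second holds because $z_{\psi,\sigma}$ is $M$-Lipschitz. \qed

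\subsection{The Lipschitz Constant and the Initial Time}
\label{sec:constant}

The proof of Theorem~\ref{thm:main} is complete, and this subsection only explains the form of (i). The statement in~\cite{AK} does not specify the Lipschitz constant. The proof there, through~\cite[Proposition~5.3]{AK}, arrives at a constant independent of $\sigma$. In the norm $\|\cdot\|_\B$ no such constant exists in general, because a change of the history near $\theta=-\sigma$ is discounted by $\rme^{-\lambda\sigma}$ in the norm but not in the integral.

For an example, take $f(u,v)=(-u,v)$, $g(u,v)=(0,u)$ and $h(\tau)=\rme^{-\eta\tau}$ for $\tau\geq0$. When $\kappa=2$, this is the blow-up of $\dot x=-x^3$, $\dot y=x^4h(\tau)$. If $\psi_1(0)=k>0$, then $u(t)=k\rme^{-t}$, and~\eqref{eq:perron} gives
\[
w(\psi,\sigma)=-K\rme^{-\eta\tau}\omega,\qquad\tau=T_{[-\sigma,0]}(\psi_1),
\]
where $K>0$ depends on $(\psi,\sigma)$ only through $k$. For $\sigma\geq\max\{1,\sigma_0\}$, consider the histories with zero second component and
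\[
\psi_1(\theta)=k(1-\theta),\qquad\tilde\psi_1(\theta)=\psi_1(\theta)+k\max\{1-\sigma-\theta,0\}.
\]
Fix $k$ small, independently of $\sigma$. Then both histories lie in any prescribed ball $B_r$, and they and the corresponding points of the graph lie in $\B$. We have $\|\psi-\tilde\psi\|_\B\leq k\lambda^{-1}\rme^{-\lambda(\sigma-1)}$. The two integrals satisfy $\tau\leq k^{-\kappa}\ln(1+\sigma)$ and
\[
\tau-\tilde\tau=k^{-\kappa}\int_0^1\big[(\sigma+s)^{-\kappa}-(\sigma+2s)^{-\kappa}\big]\,\rmd s\geq\tfrac12k^{-\kappa}(\sigma+2)^{-\kappa-1}.
\]
Since $\rme^{-\eta\tilde\tau}-\rme^{-\eta\tau}\geq\eta\rme^{-\eta\tau}(\tau-\tilde\tau)$, there are $K',n>0$, independent of $\sigma$, such that
\[
\|w(\psi,\sigma)-w(\tilde\psi,\sigma)\|_\B\geq K'\rme^{\lambda\sigma}(\sigma+2)^{-n}\,\|\psi-\tilde\psi\|_\B .
\]
So the exponential rate in (i) is optimal.

A uniform constant does hold, for general $f,g,h$, among histories that stay near the origin. Suppose that $|\psi_1|,|\tilde\psi_1|\leq\rho_1\leq\rho/2$ on $[-\sigma,0]$. By~\eqref{eq:cone}, $|u|,|\tilde u|\leq2\rho_1$ on $[-\sigma,\infty)$, so $T\geq\sigma/(2\rho_1)$ throughout the proof of Lemma~\ref{lem:memory}. Estimate~\eqref{eq:power} has a spare factor $\rme^{-\nu T}$, where $\nu=\frac12(\eta-(1+\gamma)M)$. For $\rho_1$ small, independently of $\sigma$, we may therefore replace $d$ in~\eqref{eq:lipschitz} by $\rme^{-\lambda\sigma}d\leq\|\psi-\tilde\psi\|_\B$. As $|u(0)-\tilde u(0)|\leq\|\psi-\tilde\psi\|_\B$, the proof of (i) then gives the Lipschitz constant $2$ in the norm $\|\cdot\|_\B$.

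\section{Conclusion and Outlook}
\label{sec:outlook}

The stable manifold theorem of~\cite{AK} follows from one estimate for a scalar integral and Perron's formula in the plane. The proof also shows how little of the history matters. The set $X_\psi$ and the map $\F$ depend on $(\psi,\sigma)$ only through $\psi_1(0)$ and $T_{[-\sigma,0]}(\psi_1)$, and so does $w$. These two numbers are the coordinate $x$ and the time $\tau$ of equation~\eqref{eq:original}.

Apart from the continuity in $\sigma$, the form of the delay term entered the proof of Theorem~\ref{thm:main} only through~\eqref{eq:pointwise} and~\eqref{eq:lipschitz}. For the repeated blow-ups proposed in~\cite{AK}, a natural first step is to decide whether these two estimates persist.

\end{document}
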